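\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zq}{\zeta_{\mathsf q}}
\newcommand{\uqsl}{\UU_{\mathsf q}(\mathfrak{sl}_2)}
\newcommand{\uqgl}{\UU_{\mathsf q}(\mathfrak{gl}_2)}

\begin{document}

\title{Motzkin Algebras and Leading Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

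\begin{abstract}
We give a short proof of the theorem of Benkart and Halverson that the Motzkin algebra $\M_k(1-\qq-\qq^{-1})$ is the centralizer of $\uqsl$ on the $k$th tensor power of $\VV(0)\oplus\VV(1)$, over any field in which $\qq\neq 0$ is not a root of unity. The proof rests on one lemma: the leading word of a highest weight vector is a Motzkin path. Each path is the leading word of one diagram, so elimination gives injectivity and surjectivity together. We use neither complete reducibility, nor the Clebsch-Gordan formula, nor a dimension count. The same lemma leads to short proofs of the decomposition of tensor space, the Gram determinant formula, and the semisimplicity criterion.

\medskip
\noindent\emph{Keywords:} Motzkin algebra, Motzkin path, Schur-Weyl duality, highest weight vector, Gram determinant

\medskip
\noindent\emph{AMS 2020 Subject Classification:} Primary 05E10, Secondary 17B37.
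\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Motzkin numbers} $1,1,2,4,9,21,51,\dots$ enumerate two families that concern us here:
\begin{itemize}
\item the noncrossing partial matchings of $n$ points;
\item the words of length $n$ in $-1,0,1$ whose partial sums are nonnegative and whose total is $0$.
\end{itemize}
For $n=2k$, the matchings form a basis of the Motzkin algebra $\M_k(x)$ of Benkart and Halverson \cite{BH}. The words label certain simple tensors in $\VV^{\otimes 2k}$, where $\VV=\VV(0)\oplus\VV(1)$ is the sum of the trivial and natural modules for $\uqsl$. The main theorem of \cite{BH} is the isomorphism
\begin{equation}\label{eq:SW}
\M_k(\zq)\ \cong\ \End_{\uqsl}(\VV^{\otimes k}),\qquad \zq=1-\qq-\qq^{-1},
\end{equation}
for nonzero $\qq$ that is not a root of unity. We show that it comes down to the bijection between the two families.

The theorem is printed in \cite{BH} with $\uqgl$ in place of $\uqsl$. Doty and Giaquinto \cite{DG1} pointed out that it is false in that form and that \eqref{eq:SW} is the correct statement. We prove \eqref{eq:SW} under the original hypotheses, and we also recover their description of the $\uqgl$-centralizer (Corollary \ref{cor:gl}).

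Section 2 fixes notation for diagrams and paths. Section 3 proves \eqref{eq:SW}, which is Theorem \ref{thm:main}. The proof in \cite[Sec.~3]{BH} has three parts. It constructs the action by following whole strands through a product, proves faithfulness by a series of extremal choices in each row, and deduces surjectivity by computing the dimension of the centralizer from complete reducibility and the Clebsch-Gordan formula. Here the action is checked on one cup, cap, or isolated vertex at a time (Proposition \ref{prop:rep}). The second and third parts are replaced by Lemma \ref{lem:key}, whose proof is one paragraph. Of the quantum group we need only the defining relations and the coproduct.

Several ingredients have a long history. Noncrossing bases for $\mathfrak{sl}_2$-invariants go back to \cite{RTW}. Bending a diagram into one row, and proving independence by leading terms, are standard; see \cite{FK}, \cite{KK}. The closest earlier approach known to us is Westbury's \cite{W2}, which constructs a triangular diagram basis of an entire tensor space and finds the invariants as a subset; see also \cite{BD}. One can instead reduce to Temperley-Lieb algebras, as in \cite{DG1}, but their duality theorem (proved in a general form in \cite{E}) contains the same difficulty as \eqref{eq:SW}. Lemma \ref{lem:key} uses the familiar fact that an extreme component of a highest weight vector in a tensor product is again a highest weight vector. Our contribution is to apply that fact at an arbitrary cut of the tensor power. This proves spanning directly, with no need to describe the rest of tensor space.

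Section 4 is not needed for Theorem \ref{thm:main}. There we use leading words to derive the Gram determinants and the semisimplicity criterion of \cite[Sec.~5]{BH}. A two-term vector takes the place of the recursive change of basis and its case analysis. The determinant recursion is that of \cite{BH}, with a Temperley-Lieb precursor in \cite{W1}. The two-term vector is the usual Clebsch-Gordan vector, which is used in \cite{DG2} to construct orthogonal highest weight vectors in $\VV(1)^{\otimes k}$.

\section{The Motzkin Algebra}

\subsection{Motzkin diagrams}

An \emph{$(n,m)$-diagram} is a noncrossing partial matching of $n$ vertices on the top side and $m$ vertices on the bottom side of a rectangle. Its components are isolated vertices, \emph{top edges}, \emph{bottom edges}, and \emph{vertical edges}, the last joining the two rows. A \emph{$k$-diagram} is a $(k,k)$-diagram, and $\mathbf 1_k$ is the one with $k$ vertical edges.

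Fix an element $x$ of a field $\KK$. To multiply an $(n,m)$-diagram $d$ by an $(m,\ell)$-diagram $d'$, stack $d$ on $d'$. Form the $(n,\ell)$-diagram in which two outer vertices are matched when a strand connects them, and multiply it by $x$ once for each closed loop. This product is associative, since both bracketings are read off from the same three-layer picture. The \emph{Motzkin algebra} $\M_k(x)$ has the $k$-diagrams as a basis, with this product.

Call a diagram \emph{elementary} if it is obtained from some $\mathbf 1_n$ by inserting, in one row, either an isolated vertex or two adjacent vertices joined by an edge.

\begin{lemma}\label{lem:factor}
Every diagram is a (possibly empty) product of elementary diagrams.
\end{lemma}

\begin{proof}
If $d$ has an isolated vertex, or an edge joining adjacent vertices of one row, delete that component to get $d'$. Then $d=gd'$ or $d=d'g$ with $g$ elementary, and we use induction. If $d$ has no such component, then it has no innermost top or bottom edge, so it is an identity diagram.
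\end{proof}

\subsection{Motzkin paths}\label{sec:paths}

A \emph{word} is a sequence $a=(a_1,\dots,a_n)$ with entries in $\{-1,0,1\}$, and we write $|a|=a_1+\dots+a_n$. It is a \emph{Motzkin path} if all the sums $a_1+\dots+a_s$ are nonnegative. Let $\cP_n$ be the set of Motzkin paths of length $n$, and let $\cP_n^r=\{p\in\cP_n : |p|=r\}$.

Given $p\in\cP_n^r$, read it from left to right and join each $-1$ by a top edge to the nearest unmatched $1$ on its left. Leave the $0$'s isolated, and join the $r$ remaining $1$'s to a bottom row of $r$ vertices. Call the result $d_p$. This is the usual matching of brackets, and $p\mapsto d_p$ is a bijection from $\cP_n^r$ to the $(n,r)$-diagrams with $r$ vertical edges. To recover $p$, label the right ends of top edges by $-1$, the isolated vertices by $0$, and the other top vertices by $1$.

\section{Schur-Weyl duality}

\subsection{Quantum $\mathfrak{sl}_2$}

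\emph{In this section $\KK$ is any field, $\qq\in\KK$ is nonzero and not a root of unity, and $x=\zq$.} Thus $[j]=(\qq^j-\qq^{-j})/(\qq-\qq^{-1})$ is nonzero for $j\ne0$. The Hopf algebra $\UU=\uqsl$ has generators $E,F,K^{\pm1}$, relations
$$
KE=\qq^2EK,\qquad KF=\qq^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{\qq-\qq^{-1}},
$$
and coproduct
$$
\Delta(E)=E\otimes K+1\otimes E,\quad \Delta(F)=F\otimes1+K^{-1}\otimes F,\quad \Delta(K)=K\otimes K.
$$
The module $\VV$ has basis $v_{-1},v_0,v_1$, with $Kv_a=\qq^av_a$, $Ev_{-1}=v_1$, and $Fv_1=v_{-1}$; the other basis vectors are killed by $E$ and by $F$. We regard $\VV^{\otimes0}=\KK$ as the trivial module.

For a word $a$, put $v_a=v_{a_1}\otimes\dots\otimes v_{a_n}$. The vectors of \emph{weight} $r$ are the combinations of the $v_a$ with $|a|=r$; they form the $\qq^r$-eigenspace of $K$. Set
$$
\HH_n^r=\{w\in\VV^{\otimes n} : w\text{ has weight } r \text{ and } Ew=0\}.
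$$
Since $EF-FE$ acts on weight $s$ by $[s]$, for $w\in\HH_n^r$ and $j\geq1$ we have
\begin{equation}\label{eq:EF}
EF^jw=\big([r]+[r-2]+\dots+[r-2j+2]\big)F^{j-1}w=[j][r-j+1]\,F^{j-1}w.
\end{equation}

\subsection{The action of diagrams on tensor space}

Fix a nonzero $\alpha\in\KK$ and put
$$
\tau_{-1}=\alpha,\qquad\tau_0=1,\qquad\tau_1=-\qq\alpha,\qquad\text{and}\qquad\beta_a=\tau_{-a}^{-1}.
$$
The choice $\alpha=\qq^{-1/2}$ gives the action in \cite{BH}, while $\alpha=1$ avoids square roots.

For an $(n,m)$-diagram $d$, define $\pi(d):\VV^{\otimes m}\to\VV^{\otimes n}$ as follows. To find the coefficient of $v_b$ in $\pi(d)v_a$, label the bottom row by the word $a$ and the top row by the word $b$. Then multiply together one factor for each component:
$$
\begin{array}{ll}
\delta_{c,0}&\text{for an isolated vertex labeled $c$},\\
\delta_{c,c'}&\text{for a vertical edge labeled $c,c'$},\\
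\delta_{c,-c'}\,\tau_c&\text{for a top edge labeled $c$ on the left and $c'$ on the right},\\
\delta_{c,-c'}\,\beta_c&\text{for a bottom edge labeled $c$ on the left and $c'$ on the right}.
\end{array}
$$
Extend $\pi$ linearly. Note that $\pi(\mathbf 1_n)$ is the identity.

\begin{prop}\label{prop:rep}
Each $\pi(d)$ is a $\UU$-module map, and $\pi(dd')=\pi(d)\pi(d')$ whenever $dd'$ is defined.
\end{prop}

\begin{proof}
By Lemma \ref{lem:factor} and associativity, it is enough to prove both statements for $d$ elementary.

In that case $\pi(d)=\id\otimes f\otimes\id$. For an isolated vertex, $f$ is the inclusion of the trivial summand $\KK v_0$ or the projection onto it. For a top edge, $f$ sends $1$ to
\begin{equation}\label{eq:cup}
v_0\otimes v_0+\alpha\,(v_{-1}\otimes v_1-\qq\,v_1\otimes v_{-1}),
\end{equation}
which has weight $0$ and is killed by $E$ and $F$. For a bottom edge, $f$ vanishes on nonzero weights and on
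$$
E(v_{-1}\otimes v_{-1})=F(v_1\otimes v_1)=v_{-1}\otimes v_1+\qq^{-1}v_1\otimes v_{-1}.
$$
So $f$ is always a module map, and hence so is $\pi(d)$.

If the inserted component of $d$ is in its top row, then $dd'$ is $d'$ with that component inserted, and $\pi(dd')=\pi(d)\pi(d')$ by definition. Otherwise the component covers one top vertex of $d'$, or two adjacent ones $i,i+1$. An entry of $\pi(d)\pi(d')$ is then a sum over the labels of the covered vertices.

\smallskip
\textbf{Case 1}: The component is an isolated vertex, or it covers one. The covered labels must be $0$. An edge with one end labeled $0$ contributes $\delta_{c,0}$, where $c$ labels its other end. This is the factor of the isolated vertex left behind in $dd'$.

\textbf{Case 2}: The vertices $i,i+1$ are joined in $d'$. A loop forms, and the sum contributes $\sum_c\tau_c\beta_c=1-\qq-\qq^{-1}=x$.

\textbf{Case 3}: Both $i$ and $i+1$ lie on vertical edges of $d'$. The factor of the covering edge passes to their lower ends, which are joined in $dd'$.

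\textbf{Case 4}: $d'$ has a top edge $\{i+1,h\}$ with $h>i+1$, and $i$ is not isolated. The labels at $i,i+1,h$ must be $c,-c,c$, and this edge and the covering edge contribute $\tau_{-c}\beta_c=1$. The effect is to move the end of the edge at $i$ over to $h$, which is what happens in $dd'$. By planarity, the move does not interchange the left and right ends of a top edge. The mirror image, with a top edge $\{h,i\}$ and $h<i$, is the same.

\smallskip
These cases are exhaustive. Outside Cases 1--3, the vertices $i,i+1$ lie on distinct edges, one of which is a top edge. Either it leads away from the pair, or it encloses the other vertex, whose edge then leads away from the pair. Either way we are in Case 4.
\end{proof}

In particular, $\pi$ restricts to an algebra homomorphism
$$
\pi_k:\M_k(\zq)\to\End_\UU(\VV^{\otimes k}).
$$

\subsection{Leading words}

Order the words of a given length by declaring $a<a'$ if $a$ has the smaller entry in the \emph{last} position where they differ. The \emph{leading word} of a nonzero $w\in\VV^{\otimes n}$ is the least $a$ for which $v_a$ occurs in $w$.

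\begin{lemma}\label{lem:key}
The leading word of a nonzero $w\in\HH_n^r$ is a Motzkin path.
\end{lemma}

\begin{proof}
Suppose the leading word $a$ is not a Motzkin path. Then $a_1+\dots+a_s=-1$ for some $s$. Write $w=\sum_u w_u\otimes v_u$, where $u$ runs over the words of length $n-s$, and let $b=(a_{s+1},\dots,a_n)$. Then $b$ is the least $u$ with $w_u\ne0$, and $w_b$ has weight $-1$. In
$$
0=Ew=\sum_u\big(\qq^{|u|}Ew_u\otimes v_u+w_u\otimes Ev_u\big),
$$
the vector $Ev_u$ involves only words greater than $u$. The terms ending in $v_b$ therefore give $Ew_b=0$. By \eqref{eq:EF}, $EF^jw_b=-[j]^2F^{j-1}w_b$, so inductively $F^jw_b\neq0$ for all $j$. This is impossible, because the weights of $\VV^{\otimes s}$ are bounded below.
\end{proof}

For $p\in\cP_n^r$, set
$$
w_p=\pi(d_p)\,v_1^{\otimes r}.
$$
Since $v_1^{\otimes r}\in\HH_r^r$, Proposition \ref{prop:rep} gives $w_p\in\HH_n^r$. The words occurring in $w_p$ are those obtained from $p$ by giving each top edge of $d_p$ one of the labelings $(1,-1)$, $(0,0)$, $(-1,1)$. The last position in which such a word differs from $p$ is the right end of an edge, and there $p$ has the smallest letter, $-1$. Hence $w_p$ has leading word $p$.

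\begin{prop}\label{prop:basis}
The vectors $w_p$, $p\in\cP_n^r$, form a basis of $\HH_n^r$. So does any family in $\HH_n^r$ with the same leading words.
\end{prop}

\begin{proof}
Vectors with distinct leading words are independent. By Lemma \ref{lem:key}, a nonzero $w\in\HH_n^r$ has the same leading word as a member of the family. Subtracting a multiple of that member leaves $0$, or a vector of $\HH_n^r$ with a greater leading word. This process terminates, so the family spans.
\end{proof}

\subsection{The centralizer algebra}

\begin{thm}\label{thm:main}
Let $\KK$ be a field, and let $\qq\in\KK$ be nonzero and not a root of unity. For every $k\ge0$, the map $\pi_k:\M_k(\zq)\to\End_{\uqsl}(\VV^{\otimes k})$ is an isomorphism of algebras.
\end{thm}

\begin{proof}
Let $z$ be the $(2k,0)$-diagram with the nested edges $\{i,2k+1-i\}$. For $\phi\in\End_\UU(\VV^{\otimes k})$, put
$$
\widehat\phi=(\phi\otimes\id)\,\pi(z)(1)=\sum_a\tau_{a_1}\cdots\tau_{a_k}\ \phi(v_a)\otimes v_{-a_k}\otimes\dots\otimes v_{-a_1}.
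$$
The first expression is the image of $1$ under a module map, so $\widehat\phi\in\HH_{2k}^0$. The second shows that $\phi\mapsto\widehat\phi$ is injective.

For a $k$-diagram $d$, let $d\otimes\mathbf 1_k$ be $d$ with $k$ vertical edges added on the right. Then $\widehat{\pi(d)}=\pi\big((d\otimes\mathbf 1_k)z\big)(1)$. The diagram $(d\otimes\mathbf 1_k)z$ is $d$ with its bottom row swung up to the right of its top row. As $d$ varies, it runs once through the $(2k,0)$-diagrams, that is, through the $d_p$ with $p\in\cP_{2k}^0$. Thus the composite
$$
\M_k(\zq)\xrightarrow{\ \pi_k\ }\End_\UU(\VV^{\otimes k})\xrightarrow{\ \phi\mapsto\widehat\phi\ }\HH_{2k}^0
$$
takes the diagram basis to the basis $\{w_p\}$ of Proposition \ref{prop:basis}. The composite is bijective and the second map is injective, so $\pi_k$ is bijective.
\end{proof}

\subsection{Two consequences}

Up to nonzero scalars, the $w_p$ are the vectors of \cite[Sec.~3.5]{BH}, and we obtain the decomposition given there.

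\begin{cor}
We have $\VV^{\otimes k}=\bigoplus_{p\in\cP_k}\UU w_p$, and $\UU w_p$ is irreducible of dimension $|p|+1$.
\end{cor}

\begin{proof}
Let $r=|p|$. Then $F^{r+1}w_p=\pi(d_p)F^{r+1}v_1^{\otimes r}=0$ by weights. By \eqref{eq:EF}, the vectors $w_p,Fw_p,\dots,F^rw_p$ form a basis of $\UU w_p$, and the kernel of $E$ on this module is $\KK w_p$. Since $E$ acts nilpotently, every nonzero submodule contains a nonzero vector killed by $E$. So $\UU w_p$ is irreducible. For the same reason, a nonzero kernel of the sum map $\bigoplus_p\UU w_p\to\VV^{\otimes k}$ would give a linear relation among the $w_p$. Finally, $\sum_{p\in\cP_k}(|p|+1)=3^k$ by induction, because the one-step extensions of a path with $|p|=r$ contribute $r+(r+1)+(r+2)$.
\end{proof}

The algebra $\uqgl$ is generated by $\UU$ and an element $K_1^{\pm1}$, where $K_1$ multiplies $v_a$ by $\qq$ once for each letter $1$ in $a$. The vector \eqref{eq:cup} is not fixed by $K_1$, although it is the image of $v_0\otimes v_0$ under a $2$-diagram. This is why \eqref{eq:SW} fails for $\uqgl$. Let $\pi^\circ(d)$ be defined like $\pi(d)$, but with the label $0$ forbidden on edges.

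\begin{cor}[Doty and Giaquinto \cite{DG1}]\label{cor:gl}
The maps $\pi^\circ(d)$, for the $k$-diagrams $d$ with equally many top and bottom edges, form a basis of $\End_{\uqgl}(\VV^{\otimes k})$.
\end{cor}

\begin{proof}
The map $\pi^\circ(d)$ is $\pi(d)$ composed on both sides with projections onto $\VV(1)=\KK v_{-1}\oplus\KK v_1$ at the nonisolated vertices, so it is a $\UU$-module map. The vectors $\widehat{\pi^\circ(d)}$ and $\widehat{\pi(d)}$ have the same leading word. By Proposition \ref{prop:basis}, the $\pi^\circ(d)$ for all $d$ form a basis of $\End_\UU(\VV^{\otimes k})$. If $d$ has $t$ top edges and $b$ bottom edges, then $K_1\pi^\circ(d)K_1^{-1}=\qq^{t-b}\pi^\circ(d)$, and the result follows.
\end{proof}

\section{Gram Matrices and Semisimplicity}

\subsection{Gram matrices}

Now let $x$ be arbitrary, and write $d^*$ for $d$ turned upside down. For $p,p'\in\cP_k^r$, let $\langle p,p'\rangle$ be the coefficient of $\mathbf 1_r$ in $d_p^*d_{p'}$. These entries form the \emph{Gram matrix} $\G_k^{(r)}$, which is defined over $\mathbb Z[x]$. Put $\m_{k,r}=|\cP_k^r|$, and define the shifted Chebyshev polynomials
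$$
u_0=1,\qquad u_1=x-1,\qquad u_{j+1}=(x-1)u_j-u_{j-1}.
$$
Our $u_j$ is written $u_j(x-1)$ in \cite{BH}.

\begin{thm}\label{thm:det}
For $0\le r\le k$, the following identity holds in $\mathbb Q(x)$:
\begin{equation}\label{eq:det}
\det\G_k^{(r)}=\prod_{s\ge1}\left(\frac{u_{r+s}}{u_{s-1}}\right)^{\m_{k,r+2s}}.
\end{equation}
\end{thm}

\begin{proof}
Apply Section 3 with $\KK=\mathbb Q(\alpha)$, where $\alpha$ is an indeterminate, and $\qq=-\alpha^{-2}$. Then $x=\zq$ is transcendental, $u_j=(-1)^j[j+1]$, and $\tau_a=\beta_a=\alpha^{-a}$. Let $(\,\cdot\,,\cdot\,)$ be the bilinear form for which the $v_a$ are orthonormal, so that $\pi(d^*)$ is the transpose of $\pi(d)$. Every $r$-diagram other than $\mathbf 1_r$ kills $v_1^{\otimes r}$, and therefore
$$
(w_p,w_{p'})=\langle p,p'\rangle .
$$
The coproduct shows that the transpose of $E$ on tensor space is $\qq KF$. Hence $(Fy,y')=\qq^{1-h}(y,Ey')$ when $y$ has weight $h$.

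For $y\in\HH_k^h$ with $h\ge1$, put
$$
y^-=\alpha^{-1}\Big(y\otimes v_{-1}-\frac1{\qq[h]}\,Fy\otimes v_1\Big).
$$
Since $EFy=[h]y$, we have $y^-\in\HH_{k+1}^{h-1}$. The transpose formula shows that $y^-$ is orthogonal to $y'\otimes v_1$ whenever $Ey'=0$, and that for $y,y'\in\HH_k^h$,
$$
(y^-,y'^-)=-\qq\Big(1+\frac{\qq^{-1-h}}{[h]}\Big)(y,y')=-\frac{[h+1]}{[h]}\,(y,y')=\frac{u_h}{u_{h-1}}\,(y,y').
$$

Now consider the three mutually orthogonal families
$$
w_p\otimes v_1\ \ (p\in\cP_k^{r-1}),\qquad w_p\otimes v_0\ \ (p\in\cP_k^r),\qquad w_p^-\ \ (p\in\cP_k^{r+1})
$$
in $\HH_{k+1}^r$. Their leading words $(p,1)$, $(p,0)$, $(p,-1)$ run once through $\cP_{k+1}^r$. Each leading coefficient is $\alpha^{-e}$, where $e$ is the number of $-1$'s in the leading word, and the same is true in the basis $\{w_{p'} : p'\in\cP_{k+1}^r\}$. The change of basis is thus unitriangular. With empty determinants equal to $1$, we get
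$$
\det\G_{k+1}^{(r)}=\det\G_k^{(r-1)}\,\det\G_k^{(r)}\,\det\G_k^{(r+1)}\left(\frac{u_{r+1}}{u_r}\right)^{\m_{k,r+1}}.
$$

The right side $D_{k,r}$ of \eqref{eq:det} equals $1$ for $r=-1$ and for $r\ge k$, so it remains to check that it obeys the same recursion. Put $f_s=(u_{r+s}/u_{r+s-1})^{\m_{k,r+2s-1}}$. From $\m_{k+1,j}=\m_{k,j-1}+\m_{k,j}+\m_{k,j+1}$ we obtain
$$
\frac{D_{k+1,r}}{D_{k,r-1}D_{k,r}D_{k,r+1}}=\prod_{s\ge1}\frac{f_s}{f_{s+1}}=f_1,
$$
as required.
\end{proof}

\subsection{Semisimplicity}

Each $k$-diagram with $r$ vertical edges is $d_pd_{p'}^*$ for unique $p,p'\in\cP_k^r$. For any $k$-diagram $d$, the product $d\,d_p$ is a multiple either of some $d_{p''}$ with $p''\in\cP_k^r$, or of a diagram with fewer than $r$ vertical edges. So, as observed in \cite[Sec.~4.2]{BH}, the $d_pd_{p'}^*$ form a cellular basis with involution $*$, and the cell forms have matrices $\G_k^{(r)}$. We use the general theorem of Graham and Lehrer \cite[Thm.~3.8]{GL}: a cellular algebra over a field is semisimple if and only if all its cell forms are nondegenerate.

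\begin{thm}
Let $x$ be an element of a field $\KK$. Then $\M_k(x)$ is semisimple if and only if $u_1,\dots,u_{k-1}$ are all nonzero in $\KK$.
\end{thm}

\begin{proof}
After clearing denominators, \eqref{eq:det} is an identity in $\mathbb Z[x]$ that involves only $u_0,\dots,u_{k-1}$. If these are nonzero in $\KK$, then so is every $\det\G_k^{(r)}$, and $\M_k(x)$ is semisimple.

Conversely, suppose $\M_k(x)$ is semisimple, and let $2\le n\le k$. Let $e$ be the idempotent obtained from $\mathbf 1_k$ by deleting its last $k-n$ edges and keeping their endpoints. Then $\M_n(x)\cong e\,\M_k(x)\,e$ is semisimple. By \eqref{eq:det}, $u_{n-1}=\det\G_n^{(n-2)}$, which is therefore nonzero.
\end{proof}

\end{document}
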